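\documentclass[11pt,leqno]{article}
\usepackage{amsthm,amsfonts,amssymb,amsmath}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\Z}{\mathbb Z}
\newcommand{\T}{\mathbb T}
\newcommand{\eps}{\varepsilon}
\newcommand{\bU}{\bar U}
\newcommand{\dbU}{\dot{\bar U}}
\newcommand{\cM}{\check M}
\newcommand{\cG}{\mathcal G}
\newcommand{\cN}{\mathcal N}
\newcommand{\cK}{\mathcal K}
\newcommand{\cR}{\mathcal R}
\newcommand{\cX}{\mathcal X}
\newcommand{\mass}{\mathcal M}
\newcommand{\fr}{\mathfrak r}
\newcommand{\bul}{\bullet}
\newcommand{\av}[1]{\langle #1\rangle}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\diag}{diag}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
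\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\title{Nonlinear stability of periodic traveling waves of\\ lattice dynamical systems with and without conservation laws}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{center}
{\bf 2020 MR Subject Classification}: 34A33, 37L60, 37L15, 35B35.
\end{center}

\begin{abstract}
We prove that diffusive spectral stability, together with strict hyperbolicity of the Whitham system, implies nonlinear modulational stability of periodic traveling waves of lattice differential equations. This supplies the nonlinear theory left open by the spectral analysis of Kabil--Rodrigues. The result holds in every dimension, for any number of conservation laws, and for rational and irrational wave vectors. On rings and tori it gives a basin of attraction whose $\ell^1$ radius does not depend on the number of sites.
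\end{abstract}

\section{Introduction}

Chains of oscillators, arrays of cells, lines of cars and finite difference schemes are all described by lattice differential equations, and all of them carry periodic traveling waves. We ask whether spectral stability of such a wave implies its nonlinear stability.

For parabolic partial differential equations the answer is yes. It was obtained for pattern-forming and reaction--diffusion equations in \cite{S,JZ2,SSSU}, and for systems with conservation laws in \cite{OZ,JZ1,JNRZ}. See \cite{AdR,RW} for recent extensions and \cite{JP1,JP2} for subharmonic perturbations. Much of this theory rests on a change of the space variable, $x\mapsto x-\psi(x,t)$, which absorbs the slowly decaying part of a perturbation.

On a lattice there is no such change of variable. Nonlinear stability theorems are available for shocks and fronts \cite{BHR,BHSZ,HHV}, and for phase-locked solutions of phase models and $\lambda$--$\omega$ systems \cite{Br1,Br2}, which a gauge symmetry turns into equilibria. For general periodic waves, Hupkes and Sandstede \cite{HS} constructed modulated wave trains, and the spectrum has been studied numerically in \cite{RG,GRY}. The closest work is that of Kabil and Rodrigues \cite{KR}. They derived the Whitham equations for one-dimensional lattices and proved that these govern the critical Floquet spectrum. They also pointed out that no counterpart of the continuous stability theory was known for any lattice system. Their results are spectral, and they require the wavelength to be commensurate with the lattice, since otherwise the linearized equations are quasiperiodic in space. To our knowledge the nonlinear problem has remained open, even for commensurate waves without conservation laws.

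Here we solve it for diffusively stable waves, with no commensurability assumption. We show that a small summable perturbation of a wave $\bU_j(t)=\Phi(k\cdot j+\omega t)$ converges, at heat kernel rates, to a modulated wave $\bU_j(t+\psi_j(t))$. In one dimension, in the presence of a conservation law, $\psi$ generally does not decay. We compute its limiting shape from the Whitham system.

The proof has two main ingredients. The first is to give \emph{each site its own clock}, that is, to compare $U_j(t-\psi_j(t))$ with $\bU_j(t)$. The resulting equations contain state-dependent advances and delays. Nevertheless their nonlinear terms involve only differences and derivatives of $\psi$, and they retain conservation form. The second is a Bloch decomposition in space and time together. It uses only periodicity in the phase $k\cdot j+\omega t$, so no small divisors appear when $k$ is irrational.

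We take two devices from Johnson and Zumbrun \cite{JZ1}: the rescaling that removes a Jordan block from the low-frequency spectral problem, which is also used in \cite{KR}, and the definition of the phase by the singular part of Duhamel's formula. The link between the critical spectrum and the Whitham system goes back to \cite{Se,DSSS}. For time-periodic solutions of partial differential equations, Floquet resolvents and modulations of the time variable appear in \cite{BSZ,BNSZ}.

\subsection{Equations and assumptions}

Let $U=(U_j)_{j\in\Z^d}$, $U_j\in\R^n$. A \emph{local function} $X(U)$ is a function of the entries $U_r$ with $|r|_\infty\le r_0$. We write $X_j(U)$ for its value on the shifted configuration $(U_{j+r})_r$, and set
\[
\nabla_a\psi_j=\psi_{j+e_a}-\psi_j,\qquad (\dv R)_j=\sum_{a=1}^d\big(R^a_j-R^a_{j-e_a}\big).
\]
Fix $0\le m\le n$, and let $J:\R^n\to\R^m$ select the first $m$ components. We consider
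\begin{equation}\label{eq}
\dot U_j=F_j(U):=\begin{pmatrix}-(\dv G(U))_j\\ H_j(U)\end{pmatrix},
\end{equation}
where $G^1,\dots,G^d$ are local functions with values in $\R^m$, $H$ is a local function with values in $\R^{n-m}$, and $r_0$ is large enough that $F$ is local too. Thus $JU$ is conserved. Lattice reaction--diffusion systems have $m=0$. Car-following models such as that of \cite{Ba} have $m=1$, the conserved quantity being the headway.

A periodic traveling wave is a solution
\begin{equation}\label{wave}
\bU_j(t)=\Phi(\theta_j(t)),\qquad \theta_j(t):=k\cdot j+\omega t,
\end{equation}
with $\Phi$ a nonconstant function on $\T=\R/2\pi\Z$, $k\in\R^d$ and $\omega\neq0$. Reversing $\theta$ if necessary, we take $\omega>0$. Writing $X[\Phi,k](\theta):=X\big((\Phi(\theta+k\cdot r))_r\big)$, the profile equation is
\begin{equation}\label{profile}
\omega\Phi'=F[\Phi,k].
\end{equation}
We assume:

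\smallskip
(H1) $G^a$ and $H$ are $C^2$ near the compact set $\{(\Phi(\theta+k\cdot r))_r:\theta\in\T\}$.
\smallskip

We treat together the lattice $\Lambda=\Z^d$, for which we put $N=\infty$, and the tori $\Lambda=(\Z/N\Z)^d$ with $Nk\in2\pi\Z^d$. The norm of $\ell^p(\Lambda)$, with counting measure, is $\|\cdot\|_p$. The mean over $\T$ is $\av{\cdot}$.

\subsubsection{Linearized equations}

For a local function $X$, let $X_{,r}(\theta)$ be its derivative with respect to $U_r$ at the configuration $(\Phi(\theta+k\cdot r'))_{r'}$. The linearization of \eqref{eq} about $\bU$ is
\begin{equation}\label{lin}
\dot V_j=(L(t)V)_j:=\sum_r F_{,r}(\theta_j(t))V_{j+r}.
\end{equation}

\subsubsection{Bloch operators and stability conditions}

The sequence $e^{\lambda t+i\xi\cdot j}z(\theta_j(t))$ solves \eqref{lin} if $L_\xi z=\lambda z$, where
\[
L_\xi:=-\omega\partial_\theta+dF_\xi,\qquad
(dX_\xi z)(\theta):=\sum_r e^{i\xi\cdot r}X_{,r}(\theta)z(\theta+k\cdot r).
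\]
The operator $L_\xi$ acts on $L^2(\T)$ with domain $H^1(\T)$. It is a bounded perturbation of a skew-adjoint operator, it has compact resolvent, and
\begin{equation}\label{cov}
e^{-i\theta}L_\xi e^{i\theta}=L_{\xi+k}-i\omega .
\end{equation}
Hence the pairs $(\lambda,\xi)$ and $(\lambda+i\omega,\xi+k)$ describe the same solutions, and it suffices to consider $|\Im\lambda|\le\omega/2$. Our \emph{diffusive spectral stability} conditions are the lattice versions of those of \cite{S,JZ1}:

\smallskip
(D1) For $\xi\in[-\pi,\pi]^d$, the operator $L_\xi$ has no eigenvalue with $\Re\lambda\ge0$ and $|\Im\lambda|\le\omega/2$, except for $\lambda=0$ at $\xi=0$.

(D2) For some $\vartheta>0$ and all small $\xi$, the eigenvalues of $L_\xi$ near $0$ satisfy $\Re\lambda\le-\vartheta|\xi|^2$.

(D3) The eigenvalue $0$ of $L_0$ has algebraic multiplicity $m+1$.
\smallskip

We show in Section \ref{s:spec} that $m+1$ is the least possible multiplicity. We also show that under (D3) the nearby waves form, up to time translation, a family $\Phi^{k,\mu}$, $\omega(k,\mu)$ parametrized by the wave vector and the mean $\mu=\av{J\Phi}$. Let $\cG^a(k,\mu):=\av{G^a[\Phi^{k,\mu},k]}$. The Whitham system is
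\begin{equation}\label{whitham}
\partial_t\Theta=\omega(\nabla_x\Theta,\mu),\qquad \partial_t\mu+\sum_a\partial_{x_a}\cG^a(\nabla_x\Theta,\mu)=0 .
\end{equation}
Its linearization about the given wave has, in the unit direction $\eta$, the real $(1+m)\times(1+m)$ symbol
\begin{equation}\label{B}
B(\eta)=\begin{pmatrix}\eta\cdot\partial_k\omega&\partial_\mu\omega\\[2pt]
-\sum_{a,b}\eta_a\eta_b\,\partial_{k_b}\cG^a&-\sum_a\eta_a\partial_\mu\cG^a\end{pmatrix}.
\end{equation}
Our last assumption, which holds automatically if $m=0$, is strict hyperbolicity:

\smallskip
(H2) For each unit vector $\eta$, the eigenvalues $\beta_0(\eta),\dots,\beta_m(\eta)$ of $B(\eta)$ are real and distinct.
\smallskip

Throughout, the subscript $0$ denotes the first coordinate of $\C^{1+m}$, and $\bul$ denotes the remaining $m$ coordinates.

\subsection{Main results}

Put $\sigma=1$ if $m=0$, and $\sigma=0$ if $m\ge1$. For $\kappa>0$ define
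\begin{equation}\label{weight}
w_p(t):=(1+t)^{-\frac d2(1-\frac1p)-\frac\sigma2}\,e^{-\kappa t/N^2}.
\end{equation}
Factors and terms containing $N$ are omitted when $N=\infty$.

\begin{theorem}\label{main}
Assume {\rm(H1)--(H2)} and {\rm(D1)--(D3)}. There are $\eps_*,\kappa,C>0$, independent of $N$, with the following property. If
\[
E_0:=\|U(0)-\bU(0)\|_1\le\eps_*,
\]
then the solution $U$ of \eqref{eq} is global, and there is a real phase $\psi\in C^1([0,\infty);\ell^2(\Lambda))$ such that, for $t\ge0$ and $2\le p\le\infty$,
\begin{align}
\big\|\big(U_j(t)-\bU_j(t+\psi_j(t))\big)_j\big\|_p+\|(\nabla\psi,\dot\psi)(t)\|_p&\le CE_0\,w_p(t),\label{est1}\\
\|\psi(t)\|_\infty&\le CE_0\big((1+t)^{\frac{1-\sigma-d}2}+N^{1-\sigma-d}\big).\label{est2}
\end{align}
When $N<\infty$, the wave $\bU$ in \eqref{est1} is to be replaced by the member of the family with the same wave vector and with mean $\mu=N^{-d}\sum_jJU_j(0)$.
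\end{theorem}

On $\Z^d$, therefore, the wave is stable from $\ell^1$ to $\ell^\infty$ in every dimension. It is asymptotically stable if $d\ge2$ or $m=0$. On a torus, $\dot\psi$ and $\nabla\psi$ decay exponentially. So every solution starting in an $\ell^1$ ball \emph{of radius independent of $N$} converges exponentially to a time translate of a wave of the family.

In the remaining case, $d=1$ and $m\ge1$, the modulation cannot in general be dispensed with. Let $P_\alpha$ be the eigenprojections of $B(1)$, with eigenvalues $\beta_\alpha$.

\begin{theorem}\label{behavior}
In Theorem \ref{main}, let $\Lambda=\Z$ and $m\ge1$, and put $\mass:=\sum_jJ(U_j(0)-\bU_j(0))$. As $t\to\infty$, the function $x\mapsto\psi_{\lfloor tx\rfloor}(t)$ converges in $L^2(\R)$ to the compactly supported step function
\[
\Psi(x):=\frac1\omega\sum_{\alpha=0}^m (P_\alpha)_{0\bul}\,\mass\;{\bf 1}_{\{x>-\beta_\alpha\}} .
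\]
If $(\partial_\mu\omega)\mass\ne0$, then $\Psi\not\equiv0$ and $\limsup_{t\to\infty}\|U(t)-\bU(t)\|_\infty>0$.
\end{theorem}

Thus the phase forms plateaus. Their edges move at the characteristic speeds of \eqref{whitham}, and their heights depend only on the mass of the perturbation.

\begin{remark}
The hypotheses are open conditions on the system and on $(k,\mu)$ (Lemma \ref{open}). In Section \ref{s:ex} we verify them in two situations. The first is an explicit system with $\partial_\mu\omega\neq0$, in every dimension. The second is the centered discretization, with any sufficiently small mesh, of a diffusively stable traveling wave of a semilinear parabolic system with strictly hyperbolic Whitham equations.
\end{remark}

\subsection{Discussion and open problems}

The need for local clocks can be seen from the more obvious substitution $U_j=\bU_j(t+\psi_j)+v_j$. It produces a term of size $|\psi||v|$ in the equation for $v$. By Theorem \ref{behavior}, this term decays no faster than $v$ itself, so it cannot be treated as a quadratic error. Changing the time variable removes it. Since \eqref{eq} is an ordinary differential equation, the price is small: time shifts are estimated by the equation itself, and no derivatives are lost.

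Theorem \ref{main} reduces nonlinear stability to a spectral problem for the operators $L_\xi$. We do not solve that problem for any particular traffic model, and it would be interesting to do so. We also leave open nonlocalized modulations, and a description of the transition layers between the plateaus, as obtained in \cite{JNRZ} for continuous systems. Hamiltonian lattices do not satisfy (D1). Standing waves and fully discrete schemes lack the continuous symmetry that we use.

\section{Spectral preparation}\label{s:spec}

The conservation form of \eqref{eq} gives
\begin{equation}\label{mean}
\av{JL_\xi z}=-\sum_a(1-e^{-i\xi_a})\av{dG^a_\xi z}.
\end{equation}
Hence the $m$ components of $z\mapsto\av{Jz}$ are left null vectors of $L_0$. They all vanish on $\Phi'$, and $L_0\Phi'=0$. So the generalized kernel $\Sigma_0$ of $L_0$ has dimension at least $m+1$.

Assume (D3). Choose a real $\tilde p$ in the generalized kernel of $L_0^*$ with $\av{\tilde p\cdot\Phi'}=1$, and put
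\[
\Gamma z:=\big(\av{\tilde p\cdot z},\av{Jz}\big)\in\C^{1+m}.
\]
The components of $\Gamma$ form a basis of the generalized left kernel, so $\Gamma$ is an isomorphism on $\Sigma_0$. In particular,
\begin{equation}\label{inj}
L_0z=c\,\Phi'\ \text{ and }\ \Gamma z=0\quad\Longrightarrow\quad z=0,\ c=0 .
\end{equation}

\begin{lemma}\label{family}
Assume {\rm(H1)} and {\rm(D3)}. For $(k,\mu)$ near the values of the given wave, \eqref{profile} has a locally unique solution $(\Phi^{k,\mu},\omega(k,\mu))\in H^1\times\R$ with $\av{J\Phi^{k,\mu}}=\mu$ and $\av{\tilde p\cdot(\Phi^{k,\mu}-\Phi)}=0$. It is $C^1$ in $(k,\mu)$. It persists, and varies continuously, under $C^2$-small changes of $(G,H)$.
\end{lemma}

\begin{proof}
The map $(\Phi,\omega,k)\mapsto F[\Phi,k]-\omega\Phi'$ is $C^1$ from $H^1\times\R\times\R^d$ into $L^2_0:=\{z\in L^2:\av{Jz}=0\}$. After we append the $1+m$ constraints, its derivative in $(\Phi,\omega)$ is
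\[
(z,c)\mapsto(L_0z-c\,\Phi',\Gamma z)\in L^2_0\times\R^{1+m}.
\]
This operator is Fredholm of index $1+m-(1+m)=0$, and it is injective by \eqref{inj}. The implicit function theorem applies.
\end{proof}

For small $\xi$, let $\Pi_\xi$ be the spectral projection of $L_\xi$ onto its $m+1$ eigenvalues near $0$. It is analytic in $\xi$ \cite{K}. Let $Q_\xi=(q_0(\xi),q_\bul(\xi))$ be the inverse of the restriction of $\Gamma$ to the range of $\Pi_\xi$. Define the matrix-valued function $\tilde q_\xi$ on $\T$ by $\Gamma\Pi_\xi z=\av{\tilde q_\xi z}$. Then
\begin{equation}\label{QM}
\Pi_\xi z=Q_\xi\av{\tilde q_\xi z},\qquad L_\xi Q_\xi=Q_\xi M(\xi),\qquad M(\xi):=\Gamma L_\xi Q_\xi .
\end{equation}
Since $L_\xi$ and its transpose both have domain $H^1$, the functions $Q_\xi$ and $\tilde q_\xi$ are analytic in $\xi$ with values in $H^1$. Moreover $q_0(0)=\Phi'$, and the last $m$ rows of $\tilde q_0$ equal $J$. Replacing $\xi$ by $-\xi$ replaces each of these objects by its complex conjugate.

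Write $\xi=\rho\eta$, with $\rho=|\xi|$ if $d\ge2$, and with $\rho=\xi$, $\eta=1$ if $d=1$. Following \cite{JZ1}, we rescale the phase coordinate:
\[
D:=\diag(i\rho,I_m),\qquad \tilde D:=\diag(1,i\rho I_m),\qquad \cM:=DMD^{-1}.
\]
Note that $D\tilde D=i\rho I$.

\begin{lemma}\label{expansion}
Assume {\rm(H1)} and {\rm(D3)}. Then $\cM$ extends analytically in $(\rho,\eta)$ to $\rho=0$, and
\begin{equation}\label{Mexp}
\cM=i\rho B(\eta)+O(\rho^2).
\end{equation}
There are $\check Q_\xi$ and $p_\xi$, bounded in $H^1$ uniformly for small $\xi$, such that
\begin{equation}\label{factor}
Q_\xi y=\Phi'y_0+\check Q_\xi Dy\quad(y\in\C^{1+m}),\qquad
\tilde q_\xi=\begin{pmatrix}0\\J\end{pmatrix}+\tilde Dp_\xi .
\end{equation}
\end{lemma}

\begin{proof}
Formulas \eqref{factor} follow from analyticity and from the values at $\xi=0$ recorded above.

Differentiating \eqref{profile} along the family gives
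\begin{equation}\label{dfam}
L_0\partial_\mu\Phi=\Phi'\partial_\mu\omega,\qquad
L_0\partial_{k_b}\Phi-i(\partial_{\xi_b}L_\xi)|_{\xi=0}\Phi'=\Phi'\partial_{k_b}\omega,
\end{equation}
with $\Gamma\partial_\mu\Phi=(0,I_m)$ and $\Gamma\partial_k\Phi=0$. The first equation shows that $q_\bul(0)=\partial_\mu\Phi$ and
\[
M(0)=\begin{pmatrix}0&\partial_\mu\omega\\0&0\end{pmatrix}.
\]
By \eqref{mean}, the last $m$ rows of $M(\xi)$ are
\begin{equation}\label{rows}
-\sum_a(1-e^{-i\xi_a})\av{dG^a_\xi Q_\xi}.
\end{equation}
Hence $M_{\bul\bul}=-i\sum_a\xi_a\partial_\mu\cG^a+O(|\xi|^2)$. Also $M_{\bul0}=O(|\xi|^2)$, because $dG_0^a\Phi'=\partial_\theta G^a[\Phi,k]$ has mean zero.

Now differentiate the first column of $L_\xi Q_\xi=Q_\xi M(\xi)$ at $\xi=0$, and compare with \eqref{dfam}. The function $z:=\partial_{\xi_b}q_0(0)-i\partial_{k_b}\Phi$ satisfies
\[
L_0z=\big(\partial_{\xi_b}M_{00}(0)-i\partial_{k_b}\omega\big)\Phi',\qquad \Gamma z=0.
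\]
By \eqref{inj}, $\partial_{\xi_b}q_0(0)=i\partial_{k_b}\Phi$ and $M_{00}=i\xi\cdot\partial_k\omega+O(|\xi|^2)$. It follows that $\av{dG^a_\xi q_0(\xi)}=i\xi\cdot\partial_k\cG^a+O(|\xi|^2)$. Then \eqref{rows} gives
\[
M_{\bul0}=\sum_{a,b}\xi_a\xi_b\partial_{k_b}\cG^a+O(|\xi|^3).
\]
Conjugation by $D$ multiplies $M_{0\bul}$ by $i\rho$ and divides $M_{\bul0}$ by $i\rho$. This proves \eqref{Mexp}.
\end{proof}

We set $\cM=0$ at $\xi=0$. Then for all small $\xi$, including $\xi=0$,
\begin{equation}\label{intertwine}
De^{tM}=e^{t\cM}D,\qquad e^{tM}\tilde D=\tilde De^{t\cM}.
\end{equation}
Let $\phi(\xi)$ be a smooth even cutoff with values in $[0,1]$, equal to $1$ for $|\xi|\le\eps$ and supported in $|\xi|<2\eps$. We extend it $2\pi$-periodically in each coordinate.

\begin{corollary}\label{specbounds}
Assume {\rm(H1)--(H2)} and {\rm(D1)--(D3)}. For $\eps$ small there are $\vartheta,\nu,C>0$ such that:
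\begin{enumerate}
\item[\rm(i)] for $|\xi|\le2\eps$, the eigenvalues of $M(\xi)$ have modulus at most $\omega/4$, and $|e^{t\cM}|\le Ce^{-\vartheta|\xi|^2t}$ for $t\ge0$;
\item[\rm(ii)] for all real $\xi$, the operator $(\lambda-L_\xi)^{-1}(I-\phi(\xi)\Pi_\xi)$ is analytic in $\lambda$, and bounded by $C$ on $L^2(\T)$, in the half-strip $\Re\lambda\ge-\nu$, $|\Im\lambda|\le\omega/2$.
\end{enumerate}
\end{corollary}

\begin{proof}
By (H2) and \eqref{Mexp}, the matrix $\cM/(i\rho)$ has simple eigenvalues. Its eigenprojections are analytic in $\rho$ and bounded, uniformly in $\eta$. The eigenvalues of $\cM$ are
\begin{equation}\label{eig}
\lambda_\alpha=i\beta_\alpha(\eta)\rho-b_\alpha(\eta)\rho^2+O(\rho^3),
\end{equation}
and (D2) is equivalent to $\Re b_\alpha(\eta)>0$ for all $\alpha$ and $\eta$. This gives (i).

In (ii), large $\Re\lambda$ is covered by the skew-adjointness of $\partial_\theta$. What remains is a compact set of pairs $(\lambda,\xi)$. For $\eps$ and $\nu$ small and $|\xi|\le2\eps$, (D1) shows that the only spectrum in the half-strip is that of $L_\xi\Pi_\xi$. For $|\xi|\ge\eps$ there is none, once $\nu$ is decreased further.
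\end{proof}

\begin{lemma}\label{open}
Hypotheses {\rm(H1)--(H2)} and {\rm(D1)--(D3)} persist for the waves of Lemma \ref{family} under small changes of $(k,\mu)$ and $C^2$-small changes of $(G,H)$. The constants in Lemma \ref{expansion} and Corollary \ref{specbounds} can be chosen locally uniformly.
\end{lemma}

\begin{proof}
Translations depend continuously on the shift in the norm of operators from $H^1$ to $L^2$. So $L_\xi$ and its transpose depend continuously on the parameters in this norm, uniformly for $\xi$ in compact subsets of $\C^d$. Their resolvents therefore vary continuously on compact subsets of the resolvent set. By compactness, (D1) persists outside any fixed neighborhood of $(\lambda,\xi)=(0,0)$.

The total multiplicity near $\lambda=0$ remains $m+1$. Since the eigenvalue $0$ of $L_0$ always has multiplicity at least $m+1$, (D3) persists and Lemma \ref{expansion} applies. We can choose $\tilde p$ continuously. Then $Q_\xi$, $\tilde q_\xi$, $M(\xi)$ and, by Cauchy's estimates, their $\xi$-derivatives vary continuously.

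The matrix $B(\eta)$ is real, so its eigenvalues stay real and distinct. The inequalities $\Re b_\alpha>0$ in \eqref{eig} also persist. This gives (H2), (D2) and the rest of (D1), with uniform constants.
\end{proof}

\section{Linearized stability estimates}\label{s:lin}

From now on we assume all the hypotheses, and all constants are independent of $N$.

Let $\Lambda^*$ be the dual group of $\Lambda$, with Haar probability measure $d\xi$. It is the torus $[-\pi,\pi)^d$ if $N=\infty$. If $N<\infty$, it consists of the points of that torus in $(2\pi/N)\Z^d$, each with mass $N^{-d}$. In both cases $k\in\Lambda^*$ modulo $2\pi\Z^d$. We write $\hat z(\xi)=\sum_je^{-i\xi\cdot j}z_j$, so that $z_j=\int e^{i\xi\cdot j}\hat z\,d\xi$.

\begin{lemma}\label{symbol}
Let $a(\xi,\cdot)$ be bounded in $H^1(\T)$, uniformly in $\xi$. Then, uniformly in $t$:
\begin{enumerate}
\item[\rm(i)] $Y\mapsto\big(\int e^{i\xi\cdot j}a(\xi,\theta_j(t))Y(\xi)\,d\xi\big)_j$ is bounded from $L^2(\Lambda^*)$ to $\ell^2$ and from $L^1(\Lambda^*)$ to $\ell^\infty$;
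\item[\rm(ii)] $z\mapsto\sum_le^{-i\xi\cdot l}a(\xi,\theta_l(t))z_l$ is bounded from $\ell^2$ to $L^2(\Lambda^*)$ and from $\ell^1$ to $L^\infty(\Lambda^*)$.
\end{enumerate}
\end{lemma}

\begin{proof}
Expand $a=\sum_{q\in\Z}a^q(\xi)e^{iq\theta}$. By Parseval's identity and the Cauchy--Schwarz inequality, the $\ell^2$ norm in (i) is at most
\[
\sum_q\|a^qY\|_{L^2}\le C\Big(\sum_q(1+q^2)\|a^qY\|_{L^2}^2\Big)^{1/2}\le C\|Y\|_{L^2}.
\]
The $\ell^2$ bound in (ii) follows by duality. The other two bounds hold because $a$ is bounded.
\end{proof}

Consider the inhomogeneous problem
\begin{equation}\label{inhom}
\dot V=L(t)V+f,\qquad V=f=0\ \text{ for }t\le0,
\end{equation}
with $f\in L^2_{\rm loc}(\R;\ell^2)$. Fix a smooth nondecreasing $\chi$ with $\chi=0$ on $(-\infty,1]$ and $\chi=1$ on $[2,\infty)$. Define
\begin{equation}\label{ydef}
c(\xi,s):=\sum_le^{-i\xi\cdot l}\tilde q_\xi(\theta_l(s))f_l(s),\qquad
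y(\xi,t):=\phi(\xi)\int\chi(t-s)e^{(t-s)M(\xi)}c(\xi,s)\,ds .
\end{equation}
We split $V=V^I+V^{II}$, where the low-frequency part and its phase are
\begin{equation}\label{psidef}
V^I_j(t):=\int e^{i\xi\cdot j}Q_\xi(\theta_j(t))y(\xi,t)\,d\xi,\qquad
\psi_j(t):=\frac1\omega\int e^{i\xi\cdot j}y_0(\xi,t)\,d\xi .
\end{equation}
The phase is smooth in $t$ with values in $\ell^2$, and it is real if $f$ is real. Moreover, $\psi(t)$ \emph{depends only on $f(s)$ for $s\le t-1$}. We have
\begin{equation}\label{yode}
\dot y=My+y^\flat,\qquad \|y^\flat(t)\|_{L^2}\le C\int_{t-2}^t\|f(s)\|_2\,ds,
\end{equation}
where $y^\flat$ is given by \eqref{ydef} with $\chi'$ in place of $\chi$.

\subsection{High-frequency bounds}

\begin{proposition}\label{HF}
For all $t\ge0$,
\begin{equation}\label{HFest}
\|V^{II}(t)\|_2^2\le C\int_0^te^{-2\nu(t-s)}\|f(s)\|_2^2\,ds .
\end{equation}
\end{proposition}

\begin{proof}
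By causality we may replace $f$ by its restriction to $[0,t]$. So let $f$ have compact support.

\emph{The space-time Bloch transform.} If $e^{-\gamma t}z\in L^2(\R;\ell^2)$, define for $\Re\lambda=\gamma$
\[
z^\sharp(\lambda,\xi):=\int e^{-\lambda t}\hat z(\xi,t)\,dt,\qquad
\check z(\lambda,\xi)(\theta):=\sum_{q\in\Z}e^{iq\theta}z^\sharp(\lambda+iq\omega,\xi+qk).
\]
Then
\begin{equation}\label{covz}
z^\sharp=\av{\check z},\qquad\check z(\lambda+i\omega,\xi+k)=e^{-i\theta}\check z(\lambda,\xi).
\end{equation}
Parseval's identity and the translation invariance of $d\xi$ give
\begin{equation}\label{pars}
\int e^{-2\gamma t}\|z\|_2^2\,dt=\frac1{2\pi}\int_{-\omega/2}^{\omega/2}\int_{\Lambda^*}\av{|\check z(\gamma+i\tau,\xi)|^2}\,d\xi\,d\tau .
\end{equation}
Under this transform:
\begin{itemize}
\item $\partial_t$ becomes $\lambda+\omega\partial_\theta$;
\item multiplication by $a(\theta_j(t))$ becomes multiplication by $a(\theta)$;
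\item the shift $j\mapsto j+r$ becomes $e^{i\xi\cdot r}$ times the shift $\theta\mapsto\theta+k\cdot r$.
\end{itemize}
Hence $\check V=(\lambda-L_\xi)^{-1}\check f$ for large $\gamma$. Since $f$ has compact support, $\check f$ is entire in $\lambda$ with values in $L^2(\Lambda^*\times\T)$.

\emph{The transform of $V^I$.} For a matrix $Z$ with spectrum in the open right half-plane, put
\begin{equation}\label{X}
\cX(Z):=\int_0^\infty\chi(t)e^{-tZ}dt
=Z^{-1}-\int_0^2(1-\chi(t))e^{-tZ}dt
=Z^{-2}\int_1^2\chi''(t)e^{-tZ}dt .
\end{equation}
The last two expressions continue $\cX$ to all invertible $Z$. Expanding $\tilde q_\xi$ in a Fourier series shows that the Laplace transform of $c(\xi,\cdot)$ is $\av{\tilde q_\xi\check f(\lambda,\xi)}$. The Laplace transform of $y$ is therefore $\phi\,\cX(\lambda-M)\av{\tilde q_\xi\check f}$. Expanding $Q_\xi$ in the same way and using \eqref{covz}, we find
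\[
\check V^I(\lambda,\xi)=\sum_qe^{iq\theta}\cK(\lambda+iq\omega,\xi+qk)e^{-iq\theta}\check f(\lambda,\xi),
\]
where $\cK(\lambda,\xi)z:=\phi(\xi)Q_\xi\cX(\lambda-M(\xi))\av{\tilde q_\xi z}$. Thus $\check V^{II}=\cR\check f$, with
\[
\cR(\lambda,\xi):=(\lambda-L_\xi)^{-1}-\sum_qe^{iq\theta}\cK(\lambda+iq\omega,\xi+qk)e^{-iq\theta}.
\]

\emph{Analytic continuation.} We claim that $\cR$ is analytic in $\lambda$ and uniformly bounded for $\Re\lambda\ge-\nu$. By \eqref{cov},
\[
\cR(\lambda+i\omega,\xi+k)=e^{-i\theta}\cR(\lambda,\xi)e^{i\theta},
\]
so it suffices to consider $|\Im\lambda|\le\omega/2$. For $q\ne0$, Corollary \ref{specbounds}(i) gives $|(\lambda+iq\omega-M)^{-1}|\le C/|q|$. By the last expression in \eqref{X}, the $q$th term is then analytic and $O(q^{-2})$. By the middle expression, the term $q=0$ equals $\phi(\xi)(\lambda-L_\xi)^{-1}\Pi_\xi$ up to a bounded analytic function. The claim now follows from Corollary \ref{specbounds}(ii).

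Consequently $\av{\cR\check f}$ continues $(V^{II})^\sharp$ analytically to $\Re\lambda>-\nu$. The function $\cR\check f$ has the covariance property in \eqref{covz}. So, as in \eqref{pars}, the $L^2$ norm of $\av{\cR\check f}$ on any line $\Re\lambda=\gamma>-\nu$ is at most
\[
C\|e^{-\gamma t}f\|_{L^2(\R;\ell^2)}\le C\|e^{\nu t}f\|_{L^2(\R;\ell^2)}.
\]
The Paley--Wiener theorem yields
\begin{equation}\label{L2HF}
\|e^{\nu t}V^{II}\|_{L^2(\R;\ell^2)}\le C\|e^{\nu t}f\|_{L^2(\R;\ell^2)}.
\end{equation}

\emph{Pointwise bound.} By \eqref{QM} and \eqref{yode},
\[
\big((\partial_t-L(t))V^I\big)_j=\int e^{i\xi\cdot j}Q_\xi(\theta_j(t))y^\flat\,d\xi.
\]
Lemma \ref{symbol} and \eqref{yode} show that $(\partial_t-L(t))V^{II}$ also satisfies the bound \eqref{L2HF}. Since $L(t)$ is bounded, so does $\dot V^{II}$. The embedding $H^1(\R;\ell^2)\subset L^\infty(\R;\ell^2)$, applied to $e^{\nu t}V^{II}$, gives \eqref{HFest}.
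\end{proof}

\subsection{Low-frequency bounds}

By \eqref{factor},
\[
V^I_j-\psi_j\dbU_j=\int e^{i\xi\cdot j}\check Q_\xi(\theta_j)Dy\,d\xi.
\]
Moreover $|(e^{i\xi_a}-1)y_0|\le|Dy|$, and $|(My)_0|\le C|Dy|$ because $M_{00}=O(\rho)$. Lemma \ref{symbol} and \eqref{yode} therefore give, for $p\in\{2,\infty\}$ and $1/p+1/p'=1$,
\begin{equation}\label{reduce}
\|(V^I-\psi\dbU,\nabla\psi,\dot\psi)(t)\|_p\le C\|Dy(t)\|_{L^{p'}}+C\int_{t-2}^t\|f(s)\|_2\,ds .
\end{equation}

We call $f\in C(\R;\ell^1)$ \emph{admissible} if $f=f^0+f^1$, where:
\begin{itemize}
\item $f^0$ is supported in $0\le t\le1$, and, if $N<\infty$, $\sum_jJf^0_j(t)=0$ for all $t$;
\item $Jf^1=\dot S+\dv R$;
\item $f^0,f^1,S,R$ belong to $C(\R;\ell^1)$ and vanish for $t\le0$.
\end{itemize}
For such $f$, put $n_p(t):=\|(f^0,f^1,S,R)(t)\|_p$.

\begin{proposition}\label{LF}
If $f$ is admissible, then $y=y^s+y^r+y^\ell$, where
\begin{equation}\label{split}
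\begin{aligned}
y^s&=\phi\int_0^1\chi(t-s)e^{(t-s)M}\big(0,J\hat f^0(s)\big)\,ds,\\
y^r&=\phi\,\tilde D\int_0^t\chi(t-s)e^{(t-s)\cM}\fr(\xi,s)\,ds,\\
y^\ell&=\phi\int_{t-2}^t\chi'(t-s)e^{(t-s)M}\big(0,\hat S(s)\big)\,ds,
\end{aligned}
\end{equation}
with $\|\fr(s)\|_{L^\infty}\le Cn_1(s)$ and $\|\fr(s)\|_{L^2}\le Cn_2(s)$. If $m=0$, then $y^s=y^\ell=0$.
\end{proposition}

\begin{proof}
By \eqref{factor} and Lemma \ref{symbol}, $c=(0,J\hat f)+\tilde D\fr_1$, where $\fr_1$ satisfies the bounds stated for $\fr$. Next,
\[
J\hat f=J\hat f^0+\partial_s\hat S+\sum_a(1-e^{-i\xi_a})\hat R^a .
\]
The last sum is $O(|\rho||\hat R|)$, so it contributes a term of the form $\tilde D\fr_2$. Integration by parts gives
\[
\int\chi(t-s)e^{(t-s)M}(0,\partial_s\hat S)\,ds=\int e^{(t-s)M}\big(\chi'(t-s)+\chi(t-s)M\big)(0,\hat S)\,ds .
\]
Since $M_{\bul\bul}=O(\rho)$, we have $M(0,\hat S)=\tilde D\fr_3$ with $|\fr_3|\le C|\hat S|$. Put $\fr=\fr_1+\fr_2+\fr_3$ and use \eqref{intertwine}.
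\end{proof}

\subsection{Final linearized bounds}

Nonzero elements of $\Lambda^*$ satisfy $|\xi|\ge2\pi/N$. Comparing sums with integrals, we can therefore fix $0<\kappa\le\nu/4$ such that
\begin{equation}\label{heat}
\big\||\xi|^be^{-\vartheta|\xi|^2t}\big\|_{L^q(\Lambda^*\setminus\{0\})}\le C(1+t)^{-\frac d{2q}-\frac b2}e^{-2\kappa t/N^2}
\end{equation}
for $b\in\{0,1\}$ and $1\le q\le\infty$. When $d\ge2$, this also holds for $b=-1$, $q=1$. We use this $\kappa$ in \eqref{weight}.

\begin{corollary}\label{final}
Let $f$ be admissible, with $n_1\le Aw_2^2$ and $n_2\le Aw_2w_\infty$ on $[0,T]$. Then, for $0\le t\le T$ and $p\in\{2,\infty\}$,
\begin{align}
\|(V-\psi\dbU,\nabla\psi,\dot\psi)(t)\|_p&\le CA\,w_p(t),\label{fin1}\\
\|\psi(t)\|_\infty&\le CA\big((1+t)^{\frac{1-\sigma-d}2}+N^{1-\sigma-d}\big),\label{fin2}
\end{align}
with $C$ independent of $T$.
\end{corollary}

\begin{proof}
\emph{Proof of \eqref{fin1}.} The norms $\|V^{II}\|_2$ and $\|y^\ell\|_{L^2}$, and the last term of \eqref{reduce}, are all bounded by $CAw_2w_\infty\le CAw_p$. For $V^{II}$ this follows from Proposition \ref{HF}.

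The term $y^s$ occurs only if $\sigma=0$, and it vanishes at $\xi=0$ if $N<\infty$. So \eqref{intertwine}, Corollary \ref{specbounds}(i) and \eqref{heat} give $\|Dy^s\|_{L^{p'}}\le CAw_p$.

Since $D\tilde D=i\rho I$, the term $Dy^r$ carries a factor $\rho$. Using the $L^\infty$ bound on $\fr$ for $s\le t/2$ and the $L^2$ bound for $s\ge t/2$, we get
\[
\begin{aligned}
e^{\kappa t/N^2}\|Dy^r(t)\|_{L^{p'}}
&\le CA\int_0^{t/2}(1+t-s)^{-\frac d2(1-\frac1p)-\frac12}(1+s)^{-\frac d2-\sigma}ds\\
&\quad+CA\int_{t/2}^t(1+t-s)^{-\frac d2(\frac12-\frac1p)-\frac12}(1+s)^{-\frac{3d}4-\sigma}ds .
\end{aligned}
\]
For the first integral we use
\begin{equation}\label{half}
\int_0^t(1+s)^{-\frac d2-\sigma}ds\le C(1+t)^{\frac{1-\sigma}2}.
\end{equation}
The second integral is at most $C(1+t)^{\frac12-\frac{3d}4-\sigma}$ if $p=2$, and at most $C(1+t)^{\frac14-\frac{3d}4-\sigma}$ if $p=\infty$. As $d\ge1$, it follows that $\|Dy^r\|_{L^{p'}}\le CAw_p$. Now \eqref{reduce} proves \eqref{fin1}.

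\emph{Proof of \eqref{fin2}.} The term $y^\ell$ has already been estimated. The nonzero frequencies contribute to $\|y^r_0\|_{L^1}$ at most
\[
CA\int_0^{t/2}(1+t-s)^{-\frac d2}(1+s)^{-\frac d2-\sigma}ds+CA\int_{t/2}^t(1+t-s)^{-\frac d4}(1+s)^{-\frac{3d}4-\sigma}ds .
\]
By \eqref{half}, this is bounded by
\[
CA(1+t)^{\frac{1-\sigma-d}2}+CA(1+t)^{\frac34-\frac{3d}4-\sigma}\le CA(1+t)^{\frac{1-\sigma-d}2}.
\]
If $N<\infty$, the zero frequency contributes at most $CAN^{-d}\int_0^\infty w_2^2\,ds\le CAN^{1-\sigma-d}$.

It remains to treat $y^s_0$, for which we may assume $\sigma=0$. For $\xi\neq0$,
\begin{equation}\label{sing}
(e^{tM})_{0\bul}=(i\rho)^{-1}(e^{t\cM})_{0\bul}.
\end{equation}
If $d\ge2$, then \eqref{heat} with $b=-1$ gives $\|y_0^s\|_{L^1}\le CA(1+t)^{(1-d)/2}$.

Let $d=1$, and let $\psi^s$ be the part of $\psi$ coming from $y^s$. Then
\[
\nabla\psi^s(t)=\int_0^1\chi(t-s)\,K(t-s)*Jf^0(s)\,ds.
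\]
By \eqref{sing} and the proof of Corollary \ref{specbounds}, the symbol of $K(t)$ is $\sum_\alpha g_\alpha(\xi)e^{\lambda_\alpha(\xi)t}$, with $g_\alpha$ smooth and supported in $|\xi|<2\eps$. On $\Z$, let $z$ be the sequence whose transform is one of these terms. Apply Parseval's identity to $\hat z$ and to $\partial_\xi(e^{-i\beta_\alpha\xi t}\hat z)$. By \eqref{eig},
\[
\|z\|_2\le C(1+t)^{-1/4},\qquad\|(j+\beta_\alpha t)z_j\|_2\le C(1+t)^{1/4}.
\]
The Cauchy--Schwarz inequality with weight $1+|j+\beta_\alpha t|(1+t)^{-1/2}$ gives $\|z\|_1\le C$. The kernel on a ring is the periodization of the kernel on $\Z$, so it obeys the same bound.

Hence $\|\nabla\psi^s\|_1\le CA$. On $\Z$ the sequence $\psi^s$ tends to zero at infinity, and on a ring it has mean zero. In both cases $\|\psi^s\|_\infty\le CA$.
\end{proof}

\section{Nonlinear stability}\label{s:nonlin}

We begin with two reductions.

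First, multiply $G^a$ and $H$ by smooth compactly supported functions equal to one near the set in (H1). This preserves the form \eqref{eq}, and makes $F$ and $G^a$ bounded, together with their first two derivatives. The solution of the modified system exists for all $t\in\R$. It satisfies $|\dot U_j|\le C$ and $U-\bU\in C^1(\R;\ell^1)$, and
\begin{equation}\label{short}
\|U(t)-\bU(t)\|_1\le CE_0\quad(0\le t\le1).
\end{equation}
The mass $\mass=\sum_jJ(U_j-\bU_j)$ is constant in time. Estimates \eqref{est1}--\eqref{est2} keep the solution in the region where nothing has been changed. So it suffices to prove them for the modified system.

Second, let $N<\infty$. The sum $\sum_jJ\bU_j(t)$ is constant. It therefore equals its time average, which is $N^d\av{J\Phi}$. Hence the mean $\mu$ in Theorem \ref{main} differs from $\av{J\Phi}$ by at most $N^{-d}E_0$. By Lemma \ref{family}, the wave with profile $\Phi^{k,\mu}$ is within $CE_0$ of $\bU$ in $\ell^1$ at $t=0$, and it has the same mass as $U$. By Lemma \ref{open}, the estimates of Section \ref{s:lin} hold for it with uniform constants. We may thus assume that $\mass=0$ when $N<\infty$.

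\subsection{Nonlinear perturbation equations}

Let $\psi$ be any real $C^1$ function of $t$ with values in $\ell^2$. Define
\begin{equation}\label{pert}
\tau_j(t):=t-\psi_j(t),\qquad v_j(t):=U_j(\tau_j(t))-\bU_j(t),\qquad V:=v+\psi\dbU .
\end{equation}
We measure the perturbation near site $j$ by
\[
\delta_j(t):=|\dot\psi_j|+\sum_{|l-j|_\infty\le2r_0}\big(|v_l|+|\psi_l-\psi_j|\big).
\]
Note that $\|\delta\|_p\le C\|(v,\nabla\psi,\dot\psi)\|_p$. Since $|v_j|\le|U_j-\bU_j|+C|\psi_j|$, both $v$ and $\delta$ are continuous with values in $\ell^2$.

For $X\in\{F,G^1,\dots,G^d\}$, write
\[
\bar X_j(t):=X_j(\bU(t)),\qquad (dX\,V)_j:=\sum_rX_{,r}(\theta_j(t))V_{j+r}.
\]
Below, $X_l(U(s))$ means that \emph{all} sites are evaluated at the same time $s$.

\begin{lemma}\label{clock}
For $X\in\{F,G^1,\dots,G^d\}$,
\begin{equation}\label{Xexp}
\dot\tau_j\,X_j(U(\tau_j))=\bar X_j+(dX\,V)_j-\partial_t(\psi_j\bar X_j)+O(\delta_j^2).
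\end{equation}
In particular $|\dot v_j|\le C\delta_j$, and
\begin{equation}\label{Neq}
\cN:=\dot V-L(t)V\quad\text{satisfies}\quad|\cN_j|\le C\delta_j^2 .
\end{equation}
The constants do not depend on $\psi$.
\end{lemma}

\begin{proof}
Fix $j$ and $t$. Let $I_j$ be the smallest interval containing the times $\tau_l(t)$ with $|l-j|_\infty\le2r_0$. Its length is at most $2\delta_j$. For such $l$ and for $s\in I_j$,
\[
|U_l(s)-\bU_l(t)|\le|v_l(t)|+C|s-\tau_l(t)|\le C\delta_j .
\]
Since $X$ is Lipschitz,
\begin{equation}\label{frozen}
X_l(U(s))=\bar X_l(t)+O(\delta_j)\qquad\text{for }s\in I_j,\ |l-j|_\infty\le r_0 .
\end{equation}
We use this with $X=F$ to move each neighbor from its own clock to the clock of site $j$. For $|l-j|_\infty\le r_0$,
\[
\begin{aligned}
U_l(\tau_j)-\bU_l(t)&=v_l+\int_{\tau_l}^{\tau_j}F_l(U(s))\,ds\\
&=v_l+(\psi_l-\psi_j)\dbU_l+O(\delta_j^2)
=V_l-\psi_j\dbU_l+O(\delta_j^2).
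\end{aligned}
\]
The left side is $O(\delta_j)$, and $(dX\,\dbU)_j=\partial_t\bar X_j$. Taylor's formula therefore gives
\[
X_j(U(\tau_j))=\bar X_j+(dX\,V)_j-\psi_j\partial_t\bar X_j+O(\delta_j^2).
\]
By \eqref{frozen}, $\dot\psi_jX_j(U(\tau_j))=\dot\psi_j\bar X_j+O(\delta_j^2)$. Subtracting proves \eqref{Xexp}.

For $X=F$, the left side of \eqref{Xexp} equals $\dbU_j+\dot v_j$, and $\bar F=\dbU$. This gives \eqref{Neq}. The bound on $\dot v_j$ follows from \eqref{frozen} and the boundedness of $F$.
\end{proof}

\subsection{Cancellation estimate}

The two sites at the ends of a bond measure the flux through it with different clocks. The next lemma shows that the discrepancy is an exact time derivative.

\begin{lemma}\label{cancel}
We have $J\cN=\dot S+\dv R$, with $|S_j|+|R_j|\le C\delta_j^2$. Moreover $S(t)=0$ whenever $\psi(t)=0$.
\end{lemma}

\begin{proof}
Put
\[
\Omega^a_j:=\dot\tau_jG^a_j(U(\tau_j)),\qquad
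W_j:=\sum_a\int_{\tau_{j-e_a}}^{\tau_j}G^a_{j-e_a}(U(s))\,ds .
\]
Then $\dot W_j=\sum_a\big(\dot\tau_jG^a_{j-e_a}(U(\tau_j))-\Omega^a_{j-e_a}\big)$. So \eqref{eq} yields the exact identity
\begin{equation}\label{exact}
\partial_t\big[JU_j(\tau_j)\big]=-\dot\tau_j\sum_a\big(G_j^a(U(\tau_j))-G^a_{j-e_a}(U(\tau_j))\big)=\dot W_j-(\dv\Omega)_j .
\end{equation}
Define $R$ and $S$ by
\[
\Omega^a=\bar G^a+dG^aV-\partial_t(\psi\bar G^a)-R^a,\qquad
W_j=S_j-\sum_a(\psi_j-\psi_{j-e_a})\bar G^a_{j-e_a}.
\]
They are $O(\delta_j^2)$, by \eqref{Xexp} and \eqref{frozen} respectively. Clearly $S=0$ when $\psi=0$. Now
\[
\big(\dv(\psi\bar G)\big)_j-\sum_a(\psi_j-\psi_{j-e_a})\bar G^a_{j-e_a}=\psi_j(\dv\bar G)_j=-\psi_jJ\dbU_j .
\]
Substituting in \eqref{exact} and using $J\dbU=-\dv\bar G$, we obtain
\[
J\dot v+\partial_t(\psi J\dbU)+\dv(dG\,V)=\dot S+\dv R .
\]
The left side is $J\cN$.
\end{proof}

The components of $\cN$, $S$ and $R$ are continuous in $t$ and dominated by $C\delta^2$. Hence these sequences are continuous with values in $\ell^1$.

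\subsection{Integral representation and construction of the phase}

We take $\psi=0$ for $t\le1$, so that $V=v=U-\bU$ there. Let $\chi_0(t):=\chi(t+1)$. Then $\chi_0V$ solves \eqref{inhom} with
\begin{equation}\label{source}
f=f^0+f^1,\qquad f^0:=\chi_0'\,(U-\bU),\qquad f^1:=\chi_0\cN .
\end{equation}
Since $S=0$ for $t\le1$, Lemma \ref{cancel} gives $Jf^1=\dot S+\dv(\chi_0R)$. Also $\sum_jJf^0_j=\chi_0'\mass$. Thus $f$ is admissible.

We now \emph{define} $\psi$ by \eqref{ydef} and \eqref{psidef}, with this source $f$. The definition is not circular. The solution $U$ is already known for all times, so $\psi$ on $(-\infty,T]$ determines $f$ on $(-\infty,T]$. This in turn determines $\psi$ on $(-\infty,T+1]$. The formula gives $\psi=0$ for $t\le1$, as required. Proceeding in unit steps, we obtain a real phase that is defined for all $t$ and is smooth with values in $\ell^2$.

\subsection{Nonlinear iteration}

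Set
\[
\zeta(t):=\sup_{0\le s\le t}\ \max_{p\in\{2,\infty\}}\ \frac{\|(v,\nabla\psi,\dot\psi)(s)\|_p}{w_p(s)} .
\]
This function is finite and continuous, and $\zeta(1)\le CE_0$ by \eqref{short}.

\begin{lemma}\label{iter}
For all $t\ge0$, $\zeta(t)\le C(E_0+\zeta(t)^2)$.
\end{lemma}

\begin{proof}
On $[0,t]$ we have
\[
\|\delta^2\|_1\le C\zeta(t)^2w_2^2,\qquad\|\delta^2\|_2\le C\zeta(t)^2w_2w_\infty.
\]
By Lemmas \ref{clock} and \ref{cancel} and by \eqref{short}, Corollary \ref{final} applies to \eqref{source} with $A=C(E_0+\zeta(t)^2)$. At times $s\ge1$, the solution of \eqref{inhom} is $\chi_0V=v+\psi\dbU$. So \eqref{fin1} is the required estimate.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
For $\eps_*$ small, Lemma \ref{iter} and continuity give $\zeta(t)\le CE_0$ for all $t$. Thus Corollary \ref{final} holds for all $T$ with $A=CE_0$. This proves \eqref{est2}, and in particular $\|\psi\|_\infty\le1$.

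It remains to return to the original time variable. For $t\le1$ we use \eqref{short}. For $t\ge1$, the intermediate value theorem gives $s_j\in[t-1,t+1]$ with $\tau_j(s_j)=t$. Then
\[
U_j(t)=\bU_j(t+\psi_j(s_j))+v_j(s_j).
\]
Since $|\dot v_j|+|\dot\psi_j|\le C\delta_j$, it follows that
\[
|U_j(t)-\bU_j(t+\psi_j(t))|\le|v_j(t)|+C\int_{t-1}^{t+1}\delta_j(s)\,ds .
\]
Taking norms proves \eqref{est1} for $p=2$ and $p=\infty$. The other exponents follow by interpolation.
\end{proof}

\section{Asymptotic behavior in dimension one}

\begin{proof}[Proof of Theorem \ref{behavior}]
We have $\omega\hat\psi=y_0^s+y_0^r+y_0^\ell$, as in \eqref{split}. By \eqref{heat},
\[
\|y_0^r+y^\ell_0\|_{L^2}\le CE_0+CE_0\int_0^t(1+t-s)^{-\frac14}(1+s)^{-\frac12}ds\le CE_0(1+t)^{\frac14}.
\]
For any sequence $z$, the function $x\mapsto z_{\lfloor tx\rfloor}$ has $L^2(\R)$ norm $t^{-1/2}\|z\|_2$. So these two terms do not contribute to the limit.

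Let $t\ge3$. From $|e^{t\cM}|\le C$ and $|\cM|\le C|\xi|$ we get $|(e^{t\cM})_{0\bul}|\le C\min(1,|\xi|t)$. By \eqref{sing},
\[
|t^{-1}y_0^s(\varsigma/t,t)|\le C\min(1,|\varsigma|^{-1})\qquad\text{for }|\varsigma|\le\pi t.
\]
Moreover $\int_0^1J\hat f^0(0,s)\,ds=\mass$. Hence \eqref{Mexp} gives, for each $\varsigma\ne0$,
\[
t^{-1}y_0^s(\varsigma/t,t)\longrightarrow\frac1{i\varsigma}\big(e^{i\varsigma B(1)}\big)_{0\bul}\mass
=\sum_\alpha\frac{e^{i\varsigma\beta_\alpha}}{i\varsigma}(P_\alpha)_{0\bul}\mass=\omega\hat\Psi(\varsigma).
\]
In the last step we used $\sum_\alpha(P_\alpha)_{0\bul}=0$, which also shows that $\Psi$ has compact support.

By dominated convergence, ${\bf 1}_{\{|\varsigma|\le\pi t\}}\,t^{-1}\hat\psi(\varsigma/t,t)\to\hat\Psi$ in $L^2(\R)$. Parseval's identity then shows that the $L^2$ norm of $x\mapsto\psi_{\lfloor tx\rfloor}(t)$ tends to that of $\Psi$. The Fourier transform of this function is
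\[
\frac{1-e^{-i\varsigma/t}}{i\varsigma/t}\;t^{-1}\hat\psi(\varsigma/t,t),
\]
which tends to $\hat\Psi$ in $L^2_{\rm loc}$. Weak convergence together with convergence of the norms gives the asserted strong convergence.

Finally, $\omega\int\Psi=B(1)_{0\bul}\mass=(\partial_\mu\omega)\mass$. Suppose this is nonzero. Then there are $c>0$ and, for every large $t$, a site $j(t)$ with $c\le|\psi_{j(t)}(t)|\le CE_0$. During the following period $2\pi/\omega$, the phase $\psi_{j(t)}$ changes by $o(1)$, while $\theta_{j(t)}$ runs through all of $\T$. Since $\Phi$ is nonconstant and $E_0$ is small,
\[
\min_{c\le|s|\le CE_0}\ \max_\theta|\Phi(\theta+\omega s)-\Phi(\theta)|>0 .
\]
Together with \eqref{est1}, this proves the last assertion.
\end{proof}

\section{Examples}\label{s:ex}

\subsection{Oscillators coupled to a conserved field}

Let $\Delta=\dv\nabla$ be the lattice Laplacian. For $(u_j,z_j)\in\R\times\C$, consider
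\begin{equation}\label{example}
\dot u_j=\Delta u_j+\Im(\bar z_j\Delta z_j),\qquad
\dot z_j=\Delta z_j+\big(1+i(1+u_j)-|z_j|^2\big)z_j .
\end{equation}
This has the form \eqref{eq} with $n=3$, $m=1$ and $G^a_j=-\nabla_au_j-\Im(\bar z_jz_{j+e_a})$.

\begin{proposition}
For every $d\ge1$, the wave $\Phi(\theta)=(0,e^{i\theta})$ of \eqref{example}, with $k=0$ and $\omega=1$, satisfies {\rm(H1)--(H2)} and {\rm(D1)--(D3)}, and $\partial_\mu\omega=1$. Consequently, every system of the form \eqref{eq} whose $G$ and $H$ are $C^2$-close to those of \eqref{example} has nonlinearly stable waves for all sufficiently small $(k,\mu)$. No gauge symmetry is required of the perturbed system.
\end{proposition}

\begin{proof}
Write $z=e^{i\theta}(1+z_1+iz_2)$, and let $\Lambda_\xi:=\sum_a(2-2\cos\xi_a)$. In the variables $(z_1,z_2,u)$,
\[
L_\xi=-\partial_\theta+\begin{pmatrix}-\Lambda_\xi-2&0&0\\0&-\Lambda_\xi&1\\0&-\Lambda_\xi&-\Lambda_\xi\end{pmatrix}.
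\]
Its eigenvalues are $-\Lambda_\xi-2+iq$ and $-\Lambda_\xi\pm i\sqrt{\Lambda_\xi}+iq$, with $q\in\Z$. This gives (D1)--(D3). By \eqref{Mexp}, the eigenvalues of $B(\eta)$ are $\pm1$, which gives (H2). The solutions $(\mu,e^{i(1+\mu)t})$ show that $\partial_\mu\omega=1$. The last assertions follow from Lemma \ref{open} and Theorem \ref{main}.
\end{proof}

\subsection{Discretizations of stable continuous waves}

Consider the parabolic system
\begin{equation}\label{pde}
U_t+\sum_af^a(U)_{x_a}=\Delta_xU+g(U),\qquad Jg=0,
\end{equation}
with smooth $f^a$ and $g$. Let $\Phi(k_*\cdot x+\omega t)$ be a periodic wave with $k_*\ne0$ and $\omega>0$. Its Bloch operators are
\[
L^0_\zeta=-\omega\partial_\theta+\sum_a(i\zeta_a+k_{*a}\partial_\theta)^2-\sum_a(i\zeta_a+k_{*a}\partial_\theta)\circ df^a(\Phi)+dg(\Phi),\qquad\zeta\in\R^d.
\]
We assume that they satisfy (D1)--(D3), with $\zeta$ ranging over $\R^d$. We also assume that along each ray $\zeta=\rho\eta$ the $m+1$ small eigenvalues are $i\beta_\alpha(\eta)\rho+o(\rho)$, with $\beta_\alpha(\eta)$ real and distinct. In view of \eqref{cov}, these are the usual hypotheses of the continuous theory \cite{JZ1,JZ2,JNRZ}. The centered scheme with mesh $h$,
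\begin{equation}\label{scheme}
\dot U_j=h^{-2}\Delta U_j-\sum_a\frac{f^a(U_{j+e_a})-f^a(U_{j-e_a})}{2h}+g(U_j),
\end{equation}
has the form \eqref{eq}.

\begin{proposition}\label{discrete}
For every sufficiently small $h>0$, the scheme \eqref{scheme} has a wave $\Phi^h(hk_*\cdot j+\omega^ht)$ that satisfies {\rm(H1)--(H2)} and {\rm(D1)--(D3)}, and so is nonlinearly stable. As $h\to0$, $(\Phi^h,\omega^h)\to(\Phi,\omega)$ in $H^1\times\R$.
\end{proposition}

We do not claim that the constants of Theorem \ref{main} are uniform in $h$. As in \cite{BCC}, the proof uses the term $\omega\partial_\theta$ to control the frequencies on which the discrete Laplacian is small.

\begin{proof}
Put $\xi=h\zeta$. On $e^{iq\theta}$, with $x=\zeta+qk_*$, the discrete Laplacian $\Delta^h_\zeta$ and the centered differences $\partial^h_{a,\zeta}$ have the symbols
\[
-s^2:=-\sum_a\frac4{h^2}\sin^2\frac{hx_a}2\qquad\text{and}\qquad\frac ih\sin(hx_a).
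\]
At $h=0$ we use the limiting symbols. Let $Y^h_\zeta:=(1+\omega\partial_\theta-\Delta^h_\zeta)^{-1}$. The symbols of $Y^h_\zeta$ and $Y_\zeta^h\partial^h_{a,\zeta}$, and their $\omega$-derivatives, are bounded by
\begin{equation}\label{mult}
C(1+|q|+|s|^2)^{-1/2}.
\end{equation}
This holds uniformly in $h\in[0,1]$, for all real $\zeta$. It also holds for small complex $\zeta$, since $(2/h)\sin(hx_a/2)$ then differs from its value at $\zeta=0$ by $O(|\zeta|)$. For fixed $q$ the symbols are continuous up to $h=0$. Hence these operators are compact, and norm continuous in $(h,\omega,\zeta)$, on both $L^2$ and $H^1$.

\emph{Existence.} The profile equation is equivalent to
\[
\Phi-Y_0^h\Big(\Phi+g(\Phi)-\sum_a\partial_{a,0}^hf^a(\Phi)\Big)=0.
\]
The left side is a $C^1$ function of $(\Phi,\omega)\in H^1\times\R$ with values in $H^1\cap L^2_0$. It is continuous in $h\ge0$, as is its derivative. Append the constraints of Lemma \ref{family}. At $h=0$ the derivative is
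\[
(z,c)\mapsto\big(-Y^0_0(L_0^0z-c\,\Phi'),\Gamma z\big).
\]
It has index zero, and it is injective by the argument for \eqref{inj}. The implicit function theorem gives $(\Phi^h,\omega^h)$.

\emph{Spectrum away from the origin.} Let $L^h_\zeta$ be the Bloch operator of this wave at $\xi=h\zeta$, and use $\omega^h$ in $Y^h_\zeta$. Then
\[
Y_\zeta^h(\lambda-L^h_\zeta)=I-K^h,\qquad
K^h:=Y^h_\zeta\Big(1-\lambda+dg(\Phi^h)-\sum_a\partial^h_{a,\zeta}\circ df^a(\Phi^h)\Big).
\]
The operator $K^h$ is norm continuous up to $h=0$. So the resolvents of $L^h_\zeta$ converge in norm to that of $L^0_\zeta$, locally uniformly in $(\lambda,\zeta)$ off the limiting spectrum.

The symbol of $\partial^h_{a,\zeta}$ is bounded by $|s|$. Taking the inner product of the eigenvalue equation with the eigenfunction therefore gives $\Re\lambda\le C$, uniformly in $h$ and real $\zeta$. For $h\zeta\in[-\pi,\pi]^d$ we have $|s|\ge\frac2\pi|\zeta|-|q||k_*|$. By \eqref{mult}, it follows that $\|K^h\|<1$ when $\lambda$ is bounded and $|\zeta|$ is large, uniformly in $h$.

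Thus only a fixed compact set of pairs $(\lambda,\zeta)$ needs to be considered. For small $h$, (D1) holds outside a fixed small neighborhood of the origin, and (D3) follows as in Lemma \ref{open}.

\emph{Spectrum near the origin.} By resolvent convergence, we may choose $\tilde p$ to converge as $h\to0$. The reduced matrices \eqref{QM}, regarded as functions of $\zeta$, then converge uniformly on a complex neighborhood of $0$. By Lemma \ref{expansion}, for $h>0$ their blocks $M_{00}$ and $M_{\bul\bul}$ vanish to first order at $\zeta=0$, and $M_{\bul0}$ vanishes to second order. The same therefore holds for $h=0$.

Define $\cM$ with $\zeta=\rho\eta$. Then the matrices $\cM/(i\rho)$ converge, together with their $\rho$-derivatives, and they are real at $\rho=0$. For $h=0$ their eigenvalues at $\rho=0$ are the distinct numbers $\beta_\alpha(\eta)$, and $\Re b_\alpha>0$ in \eqref{eig}. Both properties persist for small $h$. They are unaffected by the change of scale $\xi=h\zeta$. This gives (H2), (D2) and the rest of (D1).
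\end{proof}

\end{document}
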